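\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathbf H}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\title{A Vanishing Criterion For Chiral Equivariant Cohomology\\
And The Half-Twisted Gauged Sigma Model\\ With Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the equivariant cohomology of the smooth or holomorphic chiral de Rham complex has classes of positive conformal weight, for an arbitrary action of a reductive Lie algebra. Such classes are absent if and only if the target carries an invariant first-order differential operator obeying a trace condition. Otherwise they occur in every weight. For the holomorphic operators on a compact K\"ahler target, we deduce that they are absent precisely when the Lie algebra is abelian and no non-zero generator has a fixed point. On a rationally connected target, the whole chiral equivariant cohomology of a point survives. In contrast, a Dolbeault model of the half-twisted operators gives the classical equivariant cohomology for every effective holomorphic action of a compact connected group. Finally, we show that the vanishing theorem of Lian, Linshaw and Song fails for non-compact groups, even for free actions.
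\end{abstract}

\section{Introduction}

The chiral de Rham complex of Malikov, Schechtman and Vaintrob \cite{MSV} is a sheaf of vertex algebras which describes the perturbative operators of the half-twisted sigma model \cite{Ka,Wi}. Its equivariant cohomology was defined by Lian and Linshaw \cite{LL} and developed with Song in \cite{LLS2,LLS3}. In conformal weight zero one recovers the classical theory. The first question about it is therefore whether there are classes of positive weight.

Tan \cite{Tan} interpreted this cohomology through the half-twisted gauged sigma model. For a torus acting freely on a K\"ahler target, he argued that only ground operators survive. He left two cases open: actions with fixed points, where he expected classes of positive weight, and non-abelian groups.

The strongest vanishing theorem known to us is \cite[Theorem 1.5]{LLS3}. It says that the \emph{smooth} chiral de Rham complex has no equivariant classes of positive weight when a \emph{compact} group acts with finite kernel. This does not cover the holomorphic operators used in \cite{Tan}, nor non-compact groups. We shall see that effectiveness is not the right condition in either case.

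In this paper, we obtain a necessary and sufficient condition which covers all of these settings, and we use it to decide the vanishing question in both of Tan's open cases. The way in which a contracting homotopy is built from an auxiliary operator of weight two is due to Lian, Linshaw and Song \cite{LLS2}, \cite[Section 4.1]{LLS3}. What is new here is the geometric condition which produces this operator, the proof that the condition is necessary, and its solution on compact K\"ahler manifolds.

Our theorems concern the operator algebras defined in Section 2 and Section 4.3. Their identification with the perturbative operators of a path integral is the physical input of \cite{Ka,Wi,Tan}, and is not used in any proof.

\medskip\noindent{\it A Brief Summary and Plan of the Paper}

In Section 2, we recall the operators of the gauged model and identify its weight-one currents with first-order differential operators.

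In Section 3, we prove the vanishing criterion (Theorem 1).

In Section 4, we apply it. On a compact K\"ahler target, any fixed point of a generator produces holomorphic classes in every weight (Theorem 2), as Tan expected. On a rationally connected target, all the classes of a point survive (Theorem 3). For an effective action of a compact group, they all become trivial once Dolbeault operators are admitted (Theorem 4). We then give two examples with non-compact groups.

In Section 5, we list what remains open.

\section{The Operators of the Gauged Model}

We write $a(z)=\sum a(n)z^{-n-1}$. All brackets are graded, and we use freely the formula
\begin{equation}\label{comm}
[a(m),b(n)]=\sum_{j\ge0}\binom mj\,(a(j)b)(m+n-j).
\end{equation}
Sections 2.1 and 2.2 recall constructions from \cite{MSV,FF,LL}. They involve only a Lie algebra of vector fields, and do not use compactness.

\subsection{The Matter Fields}

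Let $\cA$ be one of the following vertex algebras:
\begin{itemize}
\item $\cQ(X)$, the global sections of the smooth chiral de Rham complex of a manifold $X$;
\item $\Omega^{ch}(X)$, the global sections of the holomorphic chiral de Rham complex of a complex manifold $X$.
\end{itemize}
Functions, forms and vector fields are understood to be smooth and complex-valued in the first case, and holomorphic in the second.

Locally, $\cA$ is generated by functions of the coordinates $\phi^i$ and by fields $\psi^i,p_i,\chi_i$. The fields $\phi^i,\psi^i,p_i,\chi_i$ have weights $0,0,1,1$ and degrees $0,1,0,-1$, and
\[
p_i(z)\phi^j(w)\sim\frac{\delta_i^j}{z-w},\qquad
\chi_i(z)\psi^j(w)\sim\frac{\delta_i^j}{z-w},\qquad
d\phi^i=\psi^i,\qquad d\chi_i=p_i .
\]
The weight-zero subspace is the algebra of forms. The field $\cG_X=\chi_i\partial\phi^i$ is globally defined, and $T_X=d\cG_X$ is the stress tensor.

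A vector field $U$ gives primary fields $\iota_U=U^i\chi_i$ and $L_U=d\iota_U$ of weight one, with
\[
L_U(z)L_Y(w)\sim\frac{L_{[U,Y]}(w)}{z-w},\qquad
L_U(z)\iota_Y(w)\sim\frac{\iota_{[U,Y]}(w)}{z-w}.
\]
The products of $\iota_U$ with $\iota_Y$ and with $\cG_X$ are regular.

\subsection{The Gauge Multiplet}

Let $\g=\z\oplus\bigoplus_s\g_s$ be a complex reductive Lie algebra, with centre $\z$ and simple ideals $\g_s$. Let $P_s$ be the projection onto $\g_s$, and $\kappa_s$ its Killing form. We choose a basis $e_a$ adapted to this decomposition and orthonormal in each $\g_s$, and write $[e_a,e_b]=f_{ab}^ce_c$.

An action is a homomorphism $\xi\mapsto V_\xi$ from $\g$ to vector fields. For a real group, $\g$ is the complexified Lie algebra. In the holomorphic case, one takes the $(1,0)$-parts of the generators.

The semi-infinite Weil algebra $\cW$ has generators $\gamma^a,c^a,\beta_a,b_a$, of weights $0,0,1,1$ and degrees $2,1,-2,-1$. The pairs $(\beta,\gamma)$ and $(b,c)$ have the same products as $(p,\phi)$ and $(\chi,\psi)$. The field $\gamma^a$ is the gauge multiplet scalar, called $\phi^a$ in \cite{Tan}. The differential satisfies
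\begin{equation}\label{weil}
db_\xi=\Theta_\xi=b_{[\xi,e_a]}c^a-\beta_{[\xi,e_a]}\gamma^a,\qquad
dc^a=\gamma^a-\tfrac12f^a_{bc}c^bc^c,
\end{equation}
and $d(\beta_a\partial c^a)$ is the stress tensor of $\cW$.

On $\cW\otimes\cA$, with the total differential $d$, put
\[
I_\xi=b_\xi+\iota_{V_\xi},\qquad J_\xi=dI_\xi=\Theta_\xi+L_{V_\xi},\qquad
\cG=\beta_a\partial c^a+\cG_X,\qquad T=d\cG .
\]
Then $T(0)=\partial$, the operator $T(1)$ measures the weight, and for $n\geq0$,
\begin{equation}\label{IG}
[d,I_\xi(n)]=J_\xi(n),\qquad I_\xi(n)\cG=\delta_{n,1}\beta_\xi,\qquad
I_\xi(n)T=\delta_{n,1}I_\xi .
\end{equation}

An operator is \emph{basic} if it is annihilated by all $I_\xi(n)$ and $J_\xi(n)$ with $n\ge0$. The chiral equivariant cohomology $\HH_\g(\cA)$ is the $d$-cohomology of the basic operators. We denote its weight $n$ part by $\HH_\g(\cA)[n]$. For abelian $\g$, it is also computed by the small Cartan complex used in \cite{Tan}, where $d$ appears as $Q_L+Q_R$; see \cite[Theorem 6.5]{LL}.

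We also need the chiral Mathai--Quillen map of \cite{LL}. The derivation $N=(c^a\iota_{V_a})(0)$ preserves the weight and lowers the degree in $\cA$, so it is locally nilpotent. It sends $b_\xi$ to $-\iota_{V_\xi}$, and annihilates $\iota_{V_\xi}$, $J_\xi$, $\beta_a$ and $\gamma^a$. Thus $e^N$ is an automorphism with
\begin{equation}\label{MQ}
e^NI_\xi=b_\xi,\qquad e^NJ_\xi=J_\xi .
\end{equation}

\subsection{Currents as Differential Operators}

By an \emph{operator of first order}, we shall mean a differential operator from vector fields to functions which locally reads
\begin{equation}\label{D}
D(U)=\theta_iU^i+S^j_i\,\partial_jU^i .
\end{equation}
Its symbol $S$ is a global endomorphism of $TX$, characterised by $D(fU)=fD(U)+(SU)(f)$. A vector field $V$ acts on such operators by $(V\cdot D)(U)=V(DU)-D[V,U]$.

\begin{lemma}\label{currents}
If $\Gamma\in\cA$ has weight one and degree zero, then $D_\Gamma(U)=L_U(1)\Gamma$ is an operator of first order. Conversely, every operator $D$ of first order equals $D_\Gamma$ for a unique $\Gamma=\Gamma_D$ whose zero mode annihilates all local functions. Both constructions intertwine $L_V(0)$ with the action of $V$.
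\end{lemma}

\begin{proof}
The zero mode of $\Gamma$ acts on functions as a vector field $Y$. The difference $\Gamma-L_Y$ contains no $p_i$, so that locally
\begin{equation}\label{Gamma}
\Gamma=L_Y+\theta_i\partial\phi^i+S^j_i\,\psi^i\chi_j .
\end{equation}
We have $L_U(1)L_Y=0$. The other two terms contribute to the double pole with $L_U=U^ip_i+\partial_jU^i\psi^j\chi_i$ through one bosonic contraction and two fermionic contractions, respectively. The result is exactly (\ref{D}).

For $Y=0$, the correspondence is therefore bijective in each chart. It is defined without coordinates, so the local inverses agree on overlaps. The last assertion follows from $[L_V(0),L_U(1)]=L_{[V,U]}(1)$.
\end{proof}

\section{The Vanishing Criterion}

\subsection{Weak Connections}

Call a $\g$-valued operator $D=e_aD^a$ of first order \emph{invariant} if
\begin{equation}\label{inv}
V_\xi(DU)-D[V_\xi,U]+[\xi,DU]=0
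\end{equation}
for all $\xi\in\g$ and all local vector fields $U$. For scalar operators, the last term is omitted. An invariant $D$ defines an equivariant function $E:X\to\End\g$ by $E\xi=D(V_\xi)$.

We call $D$ a \emph{weak connection} if it is invariant and, at every point,
\begin{equation}\label{weak}
E\zeta=\zeta\quad\text{for }\zeta\in\z,\qquad\quad
\tr(P_sE)=\dim\g_s\quad\text{for every }s .
\end{equation}
A principal connection is the special case $S=0$, $E=1$. A weak connection can exist at fixed points, since it sees the first derivatives of the $V_\xi$.

The following elements of $\cW$ are basic and closed, and have weight zero:
\begin{equation}\label{us}
u_\lambda=\lambda(\gamma)\quad(\lambda\in\g^*,\ \lambda|_{[\g,\g]}=0),\qquad
u_s=\tfrac12\kappa_s(\gamma,\gamma).
\end{equation}

\begin{theorem}\label{main}
For any action of a reductive Lie algebra $\g$, and for $\cA=\cQ(X)$ or $\Omega^{ch}(X)$, the following are equivalent:
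\begin{enumerate}
\item[(a)] $\HH_\g(\cA)[n]=0$ for all $n>0$;
\item[(b)] $\HH_\g(\cA)[n]=0$ for some $n>0$;
\item[(c)] the classes of $\partial u_\lambda$ and $\partial u_s$ all vanish;
\item[(d)] $X$ admits a weak connection.
\end{enumerate}
If $u$ is one of the elements (\ref{us}) and the class of $\partial u$ is non-zero, then so is the class of $\partial^nu$ for every $n\ge1$.
\end{theorem}

The last assertion is quickly proved. The mode $T(2)$ commutes with $d$. It preserves the basic operators, because $I_\xi$ and $J_\xi$ are primary of weight one. Moreover,
\[
T(2)\partial^nu=n(n-1)\partial^{n-1}u .
\]
Hence, if $\partial^nu$ is exact, so is $\partial u$. This also shows that (b) implies (c). As (a) trivially implies (b), it remains to prove (d)$\Rightarrow$(a) and (c)$\Rightarrow$(d).

\subsection{The Contribution of the Gauge Multiplet}

Only a trace appears in (\ref{weak}) because the gauge multiplet can supply the rest of $E$. To see this, we read off from (\ref{weil}) that
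\begin{equation}\label{Theta1}
\Theta_a(1)\,\partial\gamma^c=-f_{ab}^c\gamma^b,\qquad
\Theta_a(1)F=f_{ab}^c\,\frac{\partial^2F}{\partial\gamma^c\,\partial\beta_b},
\end{equation}
where $F$ is any polynomial in the undifferentiated $\beta$ and $\gamma$. If $F$ is of type $\beta\beta\gamma$, then $\Theta_\xi(1)F=\beta_{\Delta(F)\xi}$ defines an equivariant map
\[
\Delta:S^2\g\otimes\g^*\to\End\g .
\]

\begin{lemma}\label{image}
The image of $\Delta$ consists of the endomorphisms $B$ with $B|_\z=0$ and $\tr(P_sB)=0$ for all $s$.
\end{lemma}

\begin{proof}
For $F=\beta_\eta^2\,\mu(\gamma)$ with $\mu\in\g^*$, we have $\Delta(F)\xi=2\mu([\xi,\eta])\eta$. Hence $\tr(M\Delta(F))=2\mu([M\eta,\eta])$ for $M\in\End\g$. The annihilator of the image under the trace pairing thus consists of the $M$ with $[M\eta,\eta]=0$ for all $\eta$.

We must show that these are spanned by the $P_s$ and the maps $\g\to\z$, which clearly have this property. This is a known fact about commuting maps (see \cite{BZ}), and we include a proof.

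Subtracting a map into $\z$, assume that $M$ takes values in $[\g,\g]$. Polarisation gives $[M\eta,\eta']=[\eta,M\eta']$, whence $M\z=0$. Let $\mathfrak h$ be a Cartan subalgebra of $[\g,\g]$. It is the centraliser of each of its regular elements, so $M$ preserves it.

For $h\in\mathfrak h$ and a root vector $e_\alpha$, the $e_\alpha$-component of $[Mh,e_\alpha]=[h,Me_\alpha]$ gives $\alpha\circ M=t_\alpha\alpha$ on $\mathfrak h$. If $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are roots, then $t_\alpha=t_{\alpha'}$. By connectedness of the Dynkin diagrams, $M=\sum t_sP_s$ on $\mathfrak h$.

The $t_s$ are eigenvalues of $M$, so there are only finitely many possibilities for them. The regular semisimple elements thus lie in a finite union of subspaces $\ker(M-\sum t_sP_s)$. Being dense, they force one of these to contain $[\g,\g]$.
\end{proof}

\subsection{The Condition Is Sufficient}

Let $D$ be a weak connection. By Lemma \ref{image}, the function $1-E$ takes values in the image of $\Delta$. The centre acts trivially on the source and target of $\Delta$, so complete reducibility gives an equivariant right inverse $\sigma$ on this image. Define
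\begin{equation}\label{alpha}
\alpha_0=\beta_a\,\Gamma_{D^a}+\sigma(1-E),\qquad \alpha=e^{-N}\alpha_0 .
\end{equation}
The second term in $\alpha_0$ is a polynomial of type $\beta\beta\gamma$ with functions as coefficients. Thus $\alpha_0$ has weight two and degree $-2$, and contains neither $b$ nor $c$.

Invariance of $D$ gives $J_\xi(0)\alpha_0=0$. Lemma \ref{currents} and the definition of $\Delta$ give
\[
J_\xi(1)\alpha_0=\beta_{E\xi}+\beta_{(1-E)\xi}=\beta_\xi .
\]
The higher modes annihilate $\alpha_0$, since there are no operators of negative degree in weight zero. By (\ref{MQ}), we therefore have
\[
I_\xi(n)\alpha=0,\qquad J_\xi(n)\alpha=\delta_{n,1}\beta_\xi\qquad(n\ge0).
\]

Following \cite{LLS3}, put $\widetilde\cG=\cG-d\alpha$, so that $d\widetilde\cG=T$. From (\ref{IG}),
\[
I_\xi(n)\widetilde\cG=0,\qquad J_\xi(n)\widetilde\cG=I_\xi(n)T=\delta_{n,1}I_\xi .
\]
Formula (\ref{comm}) now gives $[I_\xi(n),\widetilde\cG(1)]=0$ and $[J_\xi(n),\widetilde\cG(1)]=nI_\xi(n)$. Hence $\widetilde\cG(1)$ preserves the basic operators.

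Since $[d,\widetilde\cG(1)]=T(1)$, a closed basic operator $v$ of weight $n>0$ equals $d(\widetilde\cG(1)v/n)$. This proves (d)$\Rightarrow$(a). If $E=1$, the argument does not use Lemma \ref{image} and holds for non-reductive $\g$ too.

\subsection{The Condition Is Necessary}

We first treat each of the classes in (c) separately.

\begin{proposition}\label{nec}
(i) If $\partial u_\lambda$ is exact, there is an invariant scalar operator $D^\lambda$ of first order with $D^\lambda(V_\zeta)=\lambda(\zeta)$ for $\zeta\in\z$.

(ii) If $\partial u_s$ is exact, there is an invariant $\g_s$-valued operator $D_s$ of first order such that $\xi\mapsto D_s(V_\xi)$ has trace $\dim\g_s$ on $\g_s$.
\end{proposition}

\begin{proof}
Suppose that $\partial u=d\rho$, with $\rho$ basic and of weight one. Write $u_a=\partial u/\partial\gamma^a$. The operator $\cG(0)u=\partial c^a\,u_a$ is a second primitive of $\partial u$. Hence $\eta=\cG(0)u-\rho$ is closed, and
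\[
\eta=d\Gamma,\qquad \Gamma=\cG(1)\eta .
\]
We have $I_a(0)\eta=0$ and $I_a(1)\eta=u_a$. Also, $I_a(0)$ anticommutes with $\cG(1)$. Setting $\nu_a=I_a(1)\Gamma$, we obtain from (\ref{IG})
\[
I_a(0)\Gamma=0,\qquad J_a(0)\Gamma=0,\qquad J_a(1)\Gamma=u_a+d\nu_a .
\]
By (\ref{MQ}), the operator $\Gamma'=e^N\Gamma$ contains no undifferentiated $c$, and
\begin{equation}\label{key}
J_a(0)\Gamma'=0,\qquad J_a(1)\Gamma'=u_a+e^Nd\nu_a .
\end{equation}
The modes of $J_a$ preserve the degrees in $\cW$ and in $\cA$ separately. We may therefore examine one bidegree at a time.

(i) Here $\Gamma$ has degree zero. Thus $\nu_a$ has weight zero and degree $-1$, and vanishes. The part of $\Gamma'$ of bidegree $(0,0)$ is a current $\Gamma_0\in\cA$, plus terms $\beta\gamma$ with functions as coefficients. By (\ref{key}), $\Gamma_0$ is invariant. For central $\zeta$ we have $\Theta_\zeta=0$, so that $L_{V_\zeta}(1)\Gamma_0=\lambda(\zeta)$. Take $D^\lambda=D_{\Gamma_0}$.

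(ii) Here $\Gamma$ has degree two. Thus $\nu_a$ has weight zero and degree one, and is annihilated by all $I_b(0)$. This forces
\[
\nu_a=\theta_a-c^b\theta_a(V_b)
\]
for some one-forms $\theta_a$. Modulo terms containing $c$ or a form of positive degree, $e^Nd\nu_a$ equals $-\gamma^b\theta_a(V_b)$.

The part of $\Gamma'$ of bidegree $(2,0)$ is $\gamma^b\Gamma_b+R$. Here the $\Gamma_b\in\cA$ are currents of degree zero, and $R$ is a sum of terms $\partial\gamma$ and $\beta\gamma\gamma$ with functions as coefficients. The part of (\ref{key}) which is linear in $\gamma$, with functions as coefficients, reads
\begin{equation}\label{linear}
\gamma^bD_{\Gamma_b}(V_a)+\Theta_a(1)R=\kappa_s(e_a,\gamma)-\gamma^b\theta_a(V_b).
\end{equation}

Apply $\partial/\partial\gamma^a$, and sum over the orthonormal basis of $\g_s$. By (\ref{Theta1}), the term in $R$ drops out. Indeed, $f_{aa}^c=0$, and $f_{ab}^c$ is antisymmetric in $a$ and $c$ while the two $\gamma$-derivatives commute. We are left with
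\[
\sum_{e_a\in\g_s}\bigl(D_{\Gamma_a}(V_a)+\theta_a(V_a)\bigr)=\dim\g_s .
\]
This is the required trace for
\[
D_s=\sum_{e_a\in\g_s}e_a\,(D_{\Gamma_a}+\theta_a).
\]
Finally, $J_\xi(0)\Gamma'=0$ gives $L_{V_\xi}(0)\Gamma_\eta=\Gamma_{[\xi,\eta]}$, and $J_\xi(0)\Gamma=0$ gives $L_{V_\xi}(0)\theta_\eta=\theta_{[\xi,\eta]}$. Hence $D_s$ is invariant.
\end{proof}

Now assume (c). Choose a basis $\zeta_m$ of $\z$, and let $D^m$ be the operators in (i) for the dual basis. The operators $D_s$ need not annihilate the $V_{\zeta_m}$, so we must correct them. Define $\g_s$-valued functions $f_m$ and $h^m$ by
\[
f_m=D_s(V_{\zeta_m}),\qquad \kappa_s(h^m,\xi)=D^m(V_\xi)\quad(\xi\in\g_s).
\]
By invariance, $V_\xi f_m=[f_m,\xi]$ and $V_\xi h^m=[h^m,\xi]$ for all $\xi\in\g$. Therefore
\[
D_s'(U)=D_s(U)-f_mD^m(U)+[h^m,U(f_m)]
\]
is invariant and annihilates $V_\zeta$ for $\zeta\in\z$.

The second term changes the trace on $\g_s$ by $-\kappa_s(h^m,f_m)$. The third changes it by $\tr(\operatorname{ad}h^m\operatorname{ad}f_m)=\kappa_s(h^m,f_m)$. The trace is thus unchanged, and $\zeta_mD^m+\sum_sD'_s$ is a weak connection. This completes the proof of Theorem \ref{main}.

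\medskip\noindent{\it The Role of the Ghost Oscillators}

One may instead impose only the zero-mode conditions $I_\xi(0)v=J_\xi(0)v=0$, keeping all ghost oscillators as in BRST quantisation. This larger complex agrees with the basic one in weight zero. In positive weight it is always acyclic, since $\cG(1)$ preserves it. Theorem \ref{main} therefore says that the inclusion of the basic operators into it is a quasi-isomorphism exactly when a weak connection exists.

\section{Fixed Points and Non-Abelian Gauge Groups}

\subsection{Holomorphic Operators on a Compact K\"ahler Target}

Let $X$ be a compact connected K\"ahler manifold of dimension $m$, with K\"ahler form $\omega$. We use the following classical theorem: a holomorphic vector field on $X$ has a zero if and only if every holomorphic one-form annihilates it \cite{CL}, \cite[Theorem 1]{LS}. Holomorphic one-forms are closed and holomorphic functions are constant. Hence every bracket of holomorphic vector fields has a zero.

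Let $D$ be a holomorphic scalar operator of first order, with symbol $S$. The characteristic polynomial of $S$ is constant, so $TX=\bigoplus_\mu F_\mu$ splits into generalised eigenbundles. The projections $\pi_\mu$ are polynomials in $S$. The next lemma uses the partial connection on a summand of $TX$, as in Beauville \cite{Be}.

\begin{lemma}\label{c1}
If $\mu\ne0$, then $c_1(F_\mu)=0$ in real cohomology.
\end{lemma}

\begin{proof}
Choose a polynomial $q$ with $Sq(S)=\pi_\mu$. Then $D_\mu=D\circ q(S)$ has symbol $\pi_\mu$.

For a local vector field $U$ and a section $Y$ of $F_\mu$, put $\ell_UY=\pi_\mu[U,Y]$. This obeys the Leibniz rule in $Y$, and $\ell_{fU}Y=f\ell_UY-Y(f)\pi_\mu U$. On $\det F_\mu$, the induced operator satisfies
\[
\ell_{fU}=f\ell_U-(\pi_\mu U)(f).
\]
Thus $\ell_U+D_\mu(U)$ is linear over functions in $U$. It is a holomorphic connection on $\det F_\mu$, and so $c_1(F_\mu)=0$.
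\end{proof}

\begin{lemma}\label{kahler}
If a holomorphic vector field $V$ has a zero and $V\cdot D=0$, then $D(V)=0$.
\end{lemma}

\begin{proof}
Let $x$ be a zero of $V$, and $A=(\partial_jV^i(x))$. The flow $\varphi_t$ of $V$, with $t\in\C$, preserves $S$ and hence each $F_\mu$. In particular, $A$ commutes with $S_x$. The function $D(V)$ is constant, so by (\ref{D}),
\[
D(V)=\tr(S_xA)=\sum_\mu\mu\,\tau_\mu,\qquad \tau_\mu=\tr(A|_{F_\mu}).
\]
We show that $\tau_\mu=0$ for $\mu\neq0$.

By Lemma \ref{c1} and the $\partial\bar\partial$-lemma, $\det F_\mu$ has a flat Hermitian metric $h$. The metric $\varphi_t^*h$ is flat too, so $\log(\varphi_t^*h/h)$ is pluriharmonic and hence constant. Evaluating at $x$ gives $\varphi_t^*h=e^{2\operatorname{Re}(t\tau_\mu)}h$ on all of $X$.

The metric $h$ is uniformly equivalent to the one induced by $\omega$. If $r$ is the rank of $F_\mu$, it follows that
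\[
|d\varphi_t|^2\ \ge\ C\,e^{2\operatorname{Re}(t\tau_\mu)/r}
\]
at every point, with $C>0$ independent of $t$. On the other hand, $\varphi_t$ fixes the class of $\omega$, so that
\[
\int_X|d\varphi_t|^2\,\omega^m=m\int_X\varphi_t^*\omega\wedge\omega^{m-1}=m\int_X\omega^m .
\]
Thus $\operatorname{Re}(t\tau_\mu)$ is bounded above for $t\in\C$, and $\tau_\mu=0$.
\end{proof}

\begin{theorem}\label{Kthm}
Let a reductive Lie algebra $\g$ act by holomorphic vector fields on a compact connected K\"ahler manifold $X$. Then $\HH_\g(\Omega^{ch}(X))$ vanishes in positive weight if and only if $\g$ is abelian and $V_\xi$ is nowhere zero for every $\xi\neq0$.

For all $n\ge1$, the class of $\partial^nu_s$ is non-zero for every simple ideal $\g_s$. The class of $\partial^nu_\lambda$ is non-zero whenever $\lambda(\zeta)\ne0$ for some $\zeta\in\z$ such that $V_\zeta$ has a zero.
\end{theorem}

\begin{proof}
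By Theorem \ref{main}, it suffices to prove the non-vanishing statements for $n=1$. The statement about $u_\lambda$ follows from Proposition \ref{nec}(i) and Lemma \ref{kahler}.

Suppose that $\partial u_s$ is exact, and take $D_s$ from Proposition \ref{nec}(ii). The endomorphism $\xi\mapsto D_s(V_\xi)$ of $\g_s$ is holomorphic on $X$, hence constant. It is equivariant, hence scalar, and its trace shows that it is the identity.

Choose $\xi\in\g_s$ with $\kappa_s(\xi,\xi)\ne0$. The scalar operator $\kappa_s(\xi,D_s(\cdot))$ is invariant under $V_\xi$ and does not annihilate $V_\xi$. But $V_\xi$ is a sum of brackets, so it has a zero. This contradicts Lemma \ref{kahler}.

Conversely, suppose that $\g$ is abelian and no $V_\xi$ with $\xi\ne0$ has a zero. Then there are holomorphic one-forms $\theta^a$ with $\theta^a(V_b)=\delta^a_b$. Being closed, they are invariant. Hence $e_a\theta^a$ is a weak connection, and Theorem \ref{main} applies.
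\end{proof}

The absence of fixed points assumed in \cite{Tan} is thus necessary as well as sufficient on such targets, provided that it is imposed on the \emph{complexified} Lie algebra. This proviso matters. An elliptic curve acts freely on itself, but its complexified Lie algebra contains a non-zero element whose $(1,0)$-vector field is zero. There are then classes in every weight.

Neither compactness nor the K\"ahler condition can be dropped. For a faithful linear representation of a compact group on $\C^m$, apply an equivariant projection $\mathfrak{gl}_m\to\g$ to the matrix $\partial_jU^i$. With the appropriate sign, this is a weak connection with $E=1$. It descends to the Hopf manifold $(\C^m\setminus0)/2^{\mathbb Z}$.

\subsection{Rationally Connected Targets}

For many targets, much more survives than the classes in Theorem \ref{Kthm}. Let $\HH_\g(\C)$ denote the chiral equivariant cohomology of a point. The inclusion $\cW\subset\cW\otimes\cA$ induces the chiral Chern--Weil map of \cite{LL}.

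\begin{theorem}\label{RC}
Let $X$ be a compact connected K\"ahler manifold such that no non-zero holomorphic direct summand of $TX$ has $c_1=0$ in real cohomology. For every action of $\g$ by holomorphic vector fields, the Chern--Weil map $\HH_\g(\C)\to\HH_\g(\Omega^{ch}(X))$ is injective.
\end{theorem}

The hypothesis holds for rationally connected projective manifolds, such as Fano manifolds, because $TX$ is ample on a very free rational curve.

\begin{proof}
Let $V$ be a holomorphic vector field. It has a zero $x$, since a holomorphic one-form $\theta$ with $\theta(V)=1$ would split a trivial summand off $TX$. Let $A$ be its linear part at $x$.

The symbols of global operators of first order form a right ideal in the finite-dimensional algebra $H^0(X,\End TX)$. By Lemma \ref{c1}, all its elements are nilpotent, so it is a nilpotent algebra. It is also stable under $V$. Its powers therefore define a filtration of $T_xX$ which $A$ preserves and which every symbol shifts strictly. For every global $D$, invariant or not, we conclude that
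\begin{equation}\label{nil}
D(V)=\tr(S_xA)=0,\qquad \tr S=0 .
\end{equation}

Let $\epsilon:\Omega^{ch}(X)\to\C$ be the projection onto weight zero and degree zero. Clearly $\epsilon\,d=0$. Also $\epsilon\,\iota_V(0)=0$, because $V$ has a zero.

If $a$ has weight one and degree one, write $a=d\Gamma+\cG_X(1)da$ with $\Gamma=\cG_X(1)a$. The mode $\cG_X(1)$ anticommutes with $\iota_V(1)$ and annihilates forms. Hence $\iota_V(1)a=L_V(1)\Gamma=D_\Gamma(V)=0$. This shows that $\epsilon\,\iota_V(1)=0$.

On a current (\ref{Gamma}), the mode $T_X(2)$ gives $\tr S$ up to sign. Hence $\epsilon\,T_X(2)=0$ by (\ref{nil}). The relation
\[
n\,\iota_V(n+1)=[\iota_V(n),T_X(2)]
\]
now gives $\epsilon\,\iota_V(n)=0$ for all $n\geq0$ by induction. Since $L_V(n)=[d,\iota_V(n)]$, we also have $\epsilon\,L_V(n)=0$.

Thus $1\otimes\epsilon:\cW\otimes\Omega^{ch}(X)\to\cW$ commutes with $d$ and with all $I_\xi(n)$ and $J_\xi(n)$ for $n\geq0$. It induces a left inverse of the Chern--Weil map.
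\end{proof}

\subsection{Including the Dolbeault Operators}

The half-twisted model contains more than the holomorphic global sections. Its operators represent all the sheaf cohomology of the chiral de Rham complex \cite{Ka}. We now include them through a Dolbeault resolution inside the smooth complex; compare \cite{Ka,BHS,So}.

For a complex manifold $X$, let $\cD(X)\subset\cQ(X)$ consist of the sections which locally involve neither $p_{\bar i}$ nor $\chi_{\bar i}$. Equivalently, its sheaf is generated by the smooth forms and by $\iota_Y$ and $L_Y$ for smooth $Y$ of type $(1,0)$. We keep the worldsheet derivatives of $\phi^{\bar i}$ and $\psi^{\bar i}$, since $z$-dependent gauge transformations act on them. They pair up under the Dolbeault differential, and so do not change its cohomology.

Let a compact connected group $G$ act holomorphically on $X$, and let $V_\xi$ denote the full generators, including their $(0,1)$-parts. The subalgebra $\cD(X)$ is preserved by $d$. It is also preserved by the non-negative modes of $\cG_X$, $\iota_{V_\xi}$ and $L_{V_\xi}$. Indeed, the holomorphic parts of these fields lie in $\cD(X)$. Their antiholomorphic parts commute with $p_i$ and $\chi_i$, and the non-negative modes of these parts preserve the subalgebra generated by forms.

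Hence $\HH_\g(\cD(X))$ is defined as before, using the basic operators in $\cW\otimes\cD(X)$. Its weight-zero part is the Weil model of $H_G(X)$. The following is the counterpart of \cite[Theorem 1.5]{LLS3} for this algebra.

\begin{theorem}\label{Dol}
Let a compact connected group $G$ act holomorphically on a connected complex manifold $X$. Let $K$ be the identity component of the kernel, with complexified Lie algebra $\mathfrak k$. Then
\[
\HH_\g(\cD(X))\cong\HH_{\mathfrak k}(\C)\otimes H_{G/K}(X).
\]
In particular, the classes of positive weight vanish if and only if the kernel is finite. In that case, $\HH_\g(\cD(X))=H_G(X)$.
\end{theorem}

\begin{proof}
Split $\g$ as the sum of $\mathfrak k$ and a complementary ideal. The basic complex is then a tensor product, as in \cite{LLS3}. If $\mathfrak k\neq0$, then $\HH_{\mathfrak k}(\C)$ has classes of positive weight, by Theorem \ref{main} for a point. It therefore suffices to prove vanishing when the kernel is finite.

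Choose an invariant Hermitian metric, with Chern connection $\nabla$. For a complex vector field $U$, put
\[
j(U)=\bigl(U,\ \nabla^{1,0}U^{1,0}\bigr)\in T_\C X\oplus\End T^{1,0}X .
\]
We claim that $\xi\mapsto j(V_\xi)(x)$ is injective for every $x$. If $V_\xi(x)=0$, then $\xi$ lies in the complexified isotropy algebra at $x$, and the second component is its isotropy representation up to sign. The real isotropy algebra embeds in $\mathfrak u(T^{1,0}_xX)$, because a Killing field is determined by its one-jet. Its complexification therefore embeds in $\End T_x^{1,0}X$, which proves the claim.

Project $j(U)$ orthogonally onto the subbundle spanned by the $j(V_\xi)$, and identify this subbundle with $X\times\g$. We obtain an invariant operator $D$ with $E=1$. It differentiates only in holomorphic directions, so the currents $\Gamma_{D^a}$ lie in $\cD(X)$ by (\ref{Gamma}).

On operators which contain no $b$, the derivation $N$ acts only through creation modes of $c$ and non-negative modes of the $\iota_{V_a}$. Hence $\alpha$ in (\ref{alpha}) lies in $\cW\otimes\cD(X)$. The homotopy $\widetilde\cG(1)=\cG(1)-(d\alpha)(1)$ of Section 3.3 therefore preserves $\cW\otimes\cD(X)$, and the theorem follows.
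\end{proof}

We can now compare the two descriptions for an effective action on a compact K\"ahler target. If a generator has a fixed point, or if $G$ is non-abelian, the holomorphic operators contain classes of every weight. All of these become exact under the inclusion $\Omega^{ch}(X)\subset\cD(X)$. The larger algebra leaves exactly the ground ring $H_G(X)$, which reduces to the ring $H(X/G)$ of \cite{Tan} when the action is free.

\subsection{Non-Compact Gauge Groups}

Finally, Theorem \ref{main} shows that compactness is essential in \cite[Theorem 1.5]{LLS3}. In both examples below, $X$ is compact and $\HH_\g(\cQ(X))[n]\ne0$ for every $n>0$.

\medskip\noindent{\it A Free Action}

Let $X=\Lambda\backslash SL_2(\mathbb R)$, with $\Lambda$ a cocompact lattice, and let $V$ generate the horocycle flow. This action of $\mathbb R$ is free, as $\Lambda$ has no non-trivial unipotent elements. A multiple $W$ of the generator of the geodesic flow satisfies $[V,W]=V$. A weak connection for $\g=\C V$ would give
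\[
V(DW)=D[V,W]=D(V)=1 .
\]
This is impossible at a maximum of $\operatorname{Re}DW$.

\medskip\noindent{\it Real Flag Manifolds}

Let $G$ be a real group with $\g$ simple, and let $X=G/P$ with $P$ a proper parabolic subgroup. An example is $PSL_2(\mathbb R)$ acting on the circle. Let $\mathfrak b$ be a Borel subalgebra of $\g$ contained in the complexified isotropy algebra at $x$.

For an invariant $D$, the endomorphism $E(x)$ commutes with $\operatorname{ad}\mathfrak b$. It is scalar, because the lowest root line generates $\g$ under $\mathfrak b$. The highest root vector $e$ satisfies $e\in\mathfrak b$ and $[e,\g]\subset\mathfrak b$, so $V_e$ has zero one-jet at $x$. Hence $E(x)e=0$, and $E(x)=0$. No weak connection exists.

\section{Concluding Remarks}

We have shown that the positive-weight part of the equivariant cohomology of the chiral de Rham complex is controlled by the existence of one invariant differential operator on the target. For reductive Lie algebras, the criterion is exact in both the smooth and the holomorphic category. On compact K\"ahler targets, it explains why fixed points and non-abelian groups give new classes among the holomorphic operators. It also explains why, for effective actions of compact groups, these classes disappear in the Dolbeault model.

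Several questions remain. When no weak connection exists, we have exhibited classes in every weight, and in Theorem \ref{RC} a whole copy of $\HH_\g(\C)$, but we have not computed the entire cohomology. For non-reductive Lie algebras, we have only the sufficient condition $E=1$ of Section 3.3. Lastly, the algebras studied here model perturbation theory only, and the effect of worldsheet instantons and of non-trivial gauge bundles is not addressed.

\end{document}
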